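\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ll}{\mathscr{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{\bf Global Convergence of Sinkhorn-EM for Mixtures\\ with Any Number of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sinkhorn-EM fits a mixture by minimizing an entropic optimal transport loss in place of the negative log-likelihood. It often escapes the local optima that trap EM, but convergence to the true parameters has been proved only for two components. We prove global convergence for any number $K$ of equally weighted components in $\RR^d$, fitted with exactly $K$ centers. Let $\sigma$ be the noise level, $\Delta$ the smallest distance between two means, and $\kappa$ the ratio of the largest distance to the smallest. If $\Delta/\sigma$ exceeds $K\min\{\kappa,\sqrt d,\sqrt K\}$ by a logarithmic factor, the loss has no spurious local minima, whereas the likelihood can have spurious optima at arbitrarily large separation. For bounded $\kappa$ our condition is sharp up to logarithms: we construct spurious local minima with $\Delta/\sigma$ of order $K/\sqrt{\log K}$. With polynomially many samples, the unmodified algorithm converges from almost every initialization, and its limit has a parametric statistical error. The components need not be Gaussian or have a common shape. The proof combines isoperimetry inside each component with the combinatorics of doubly stochastic matrices.
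\end{abstract}

\section{Introduction}

Mixture models are the standard statistical framework for clustering, and they are usually fitted with the expectation-maximization (EM) algorithm \cite{DLR}. The main weakness of EM is its dependence on initialization, which persists with infinite data and an easy instance. Jin et al.\ \cite{Jin} showed that equally weighted, arbitrarily well separated spherical Gaussian mixtures with $K\ge3$ components can have spurious local maxima of the population likelihood. They also gave instances on which randomly initialized EM succeeds with probability only $e^{-\Omega(K)}$.

Entropic optimal transport (EOT) suggests a remedy. Sinkhorn-EM \cite{Nejat,Mena20,Mena26} computes the responsibilities by solving a transport problem, so that every fitted center receives its prescribed share of the data. The algorithm decreases an EOT loss which, in a well-specified model, has the same global minimizers as the negative log-likelihood. In experiments it gets stuck much less often than EM.

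Theory accounts for only part of this advantage. The population iteration is understood for symmetric two-component mixtures \cite{Mena20,Mena26}. For general $K$, Mena \cite{Mena26} excludes one family of bad stationary points, those in which a group of true components is covered by a larger group of centers. Gonzalez and Mena \cite{GM} recently gave the first finite-sample guarantee. It covers two balanced symmetric Gaussians and an initialization near the truth, and they pose broader and misspecified mixtures as an open direction. The question that motivated the method therefore remains:
\begin{center}
\textit{Does the transport constraint remove all spurious local minima,\\ so that Sinkhorn-EM finds the true components from a random start?}
\end{center}

For equal weights, we show that it does once the separation is polynomially large in $K$, and that a polynomial separation is necessary for the absence of spurious minima. The mechanism is as follows. Under the transport constraint, the masses sent from true components to fitted centers form a doubly stochastic matrix. If this matrix is far from a permutation, mass can be circulated around cycles without violating the constraint. We show that some circulation is a direction of negative curvature.

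\paragraph{Contributions.}
\begin{itemize}
\item Theorem~\ref{thm:land} shows that, under a separation condition, every stationary point of the population EOT loss is a global minimizer or a strict saddle. It holds for every $K$ and $d$, and for strongly log-concave components of different shapes.
\item Theorem~\ref{thm:lower} constructs spurious local minima for spherical Gaussian mixtures with separation of order $\sigma K/\sqrt{\log K}$. When the distances between means are comparable, the worst-case threshold is therefore $\sigma K$ up to logarithms.
\item Theorem~\ref{thm:sem} shows that sample-based Sinkhorn-EM converges globally from almost every initialization and estimates the centers at the parametric rate. The sample size and all constants are polynomial in the parameters of the problem.
\end{itemize}

\paragraph{Related work.}
EM converges globally for two balanced Gaussians \cite{XHM,DTZ}. For general $K$, local convergence \cite{BWY} is known down to separation of order $\sigma\sqrt{\log K}$ \cite{KC}, and the structure of the spurious optima is described in \cite{Chen}. Zhou et al.\ \cite{Zhou} prove global convergence of gradient EM in polynomial time by fitting $\Omega(K\log K)$ centers. We use exactly $K$ centers and change the loss instead. Table~\ref{tab} compares these guarantees. At the separations considered here the components can also be recovered by spectral methods \cite{VW}; our subject is the behavior of the EOT loss and of its EM algorithm.

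The link between EOT and maximum likelihood is due to Rigollet and Weed \cite{RW}. The closest landscape result is that of Luo and Mixon \cite[Theorem 4]{LM}. They show that the balanced $k$-means objective has no spurious local minima after it is averaged over the noise with the assignment held fixed. That averaging reduces the problem to the noiseless one. In the EOT loss the assignment adapts to the noise, and Theorem~\ref{thm:lower} shows that this changes the answer.

Several of our tools have precedents. The Hessian in the dual potential is written as a graph Laplacian in \cite{GM}, and such Laplacians are bounded by Cheeger inequalities in unregularized semi-discrete transport \cite{KMT}. One step of our proof uses the cut-set argument behind the Nash-Williams inequality \cite[Chapter 2]{LP}. The passage from a landscape to convergence of the iterates follows \cite{AMA,Lee}; see \cite{PCP} for sequential convergence of the unregularized iteration.

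\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Work & Algorithm & Components / centers & Guarantee\\
\midrule
This paper & Sinkhorn-EM & $K$ / $K$ & global, finite sample\\
This paper (lower bound) & Sinkhorn-EM & $K$ / $K$ & spurious minima at $\Delta\asymp\sigma K/\sqrt{\log K}$\\
Gonzalez and Mena \cite{GM} & Sinkhorn-EM & $2$ / $2$ & local, finite sample\\
Mena \cite{Mena26} & Sinkhorn-EM & $K$ / $K$ & one family of bad points excluded\\
Jin et al.\ \cite{Jin} & EM & $K$ / $K$, $K\ge3$ & spurious optima at arbitrarily large $\Delta$\\
Kwon and Caramanis \cite{KC} & EM & $K$ / $K$ & local, finite sample\\
Zhou et al.\ \cite{Zhou} & gradient EM & $K$ / $\Omega(K\log K)$ & global, finite sample\\
\bottomrule
\end{tabular}
\caption{Guarantees for EM-type algorithms on separated mixtures.}\label{tab}
\end{table}

\section{Problem setup and notation}

Fix $\sigma>0$ and $K\ge2$. The EOT cost between probability measures $P$ and $\nu$ on $\RR^d$ is
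\[
S(P,\nu):=\inf_{\pi\in\Pi(P,\nu)}\Big\{\int\tfrac12\|x-y\|^2\ud\pi+\sigma^2\,\mathrm{KL}(\pi\|P\otimes\nu)\Big\}.
\]
For centers $\theta=(\theta_1,\dots,\theta_K)\in(\RR^d)^K$, let $P_\theta=\frac1K\sum_k\delta_{\theta_k}$ and $\Ll_\nu(\theta):=S(P_\theta,\nu)$. The semi-dual formula \cite{CP} gives
\begin{equation}\label{eq:semidual}
\Ll_\nu(\theta)=\max_{f\in\RR^K}\Big\{\frac1K\sum_kf_k-\sigma^2\int\log\Big(\frac1K\sum_ke^{(f_k-\|y-\theta_k\|^2/2)/\sigma^2}\Big)\ud\nu(y)\Big\}.
\end{equation}
The maximizer is unique up to an additive constant. Throughout, $\|\cdot\|$ is the Euclidean norm on $\RR^d$ or $(\RR^d)^K$, and the operator norm on matrices.

\subsection*{Responsibilities and the update map}
The optimal $f$ defines responsibilities $w_k(y)\propto\exp\big((f_k-\|y-\theta_k\|^2/2)/\sigma^2\big)$, which satisfy $\sum_kw_k=1$ and $\int w_k\ud\nu=1/K$. The update map is the barycentric projection
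\[
M_\nu(\theta)_k:=K\int y\,w_k(y)\ud\nu(y).
\]
By Lemma~\ref{lem:der} below,
\begin{equation}\label{eq:grad}
\nabla\Ll_\nu(\theta)=\frac{\theta-M_\nu(\theta)}K,\qquad\nabla^2\Ll_\nu(\theta)=\frac{I-\nabla M_\nu(\theta)}K,\qquad\nabla M_\nu(\theta)\succeq0.
\end{equation}
Stationary points of the loss are thus fixed points of the update. A stationary point is a \emph{strict saddle} if the Hessian there has a negative eigenvalue. A \emph{relabeling} of $\theta$ is a permutation of its $K$ centers.

\subsection*{Mixture setup}
The data come from $Q=\frac1K\sum_{j=1}^KQ_j$, where $Q_j$ has mean $\mu_j$. Put $\mu=(\mu_1,\dots,\mu_K)$ and
\[
\Delta:=\min_{i\ne j}\|\mu_i-\mu_j\|,\quad\D:=\max_{i,j}\|\mu_i-\mu_j\|,\quad\kappa:=\frac\D\Delta,\quad\lambda:=1+\log K+\log\Big(1+\frac\D\sigma\Big).
\]
We work under two assumptions.
\begin{itemize}
\item[\textbf{(A)}] Each $Q_j$ has a density $e^{-V_j}$, with $V_j\in C^2(\RR^d)$ and $I\preceq\sigma^2\nabla^2V_j\preceq\beta I$ for some $\beta\ge1$.
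\item[\textbf{(B)}] $\Delta\ge C_0\,\sigma K\lambda^2\min\{\kappa,\sqrt d,\sqrt K\}$, for a sufficiently large constant $C_0=C_0(\beta)$.
\end{itemize}
The well-specified model $Q_j=\mathcal N(\mu_j,\sigma^2I)$ is the case $\beta=1$. Assumption (A) also allows non-Gaussian components, and Gaussian ones with different unknown covariances between $\sigma^2I/\beta$ and $\sigma^2I$. The letters $C,c$ denote positive constants that depend only on $\beta$ and may change from line to line. The target region is
\[
\B:=\{\theta:\ \|\theta_k-\mu_k\|\le\Delta/10\text{ for all }k\}.
\]

\subsection*{Empirical setup}
Let $Q_n$ be the empirical measure of i.i.d.\ observations $Y_1,\dots,Y_n\sim Q$. We write $\Ll,M$ for $\Ll_Q,M_Q$, and $\Ll_n,M_n$ for $\Ll_{Q_n},M_{Q_n}$.

\section{Landscape of the EOT loss}\label{sec:land}

We first classify the stationary points of the population loss.

\begin{theorem}\label{thm:land}
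Assume \textbf{(A)} and \textbf{(B)}. Then $\Ll$ has exactly one stationary point $\theta^\ast$ in $\B$, and
\[
\|\theta^\ast-\mu\|\le\sigma e^{-c\Delta^2/\sigma^2}.
\]
If $Q_j=\mathcal N(\mu_j,\sigma^2I)$ for all $j$, then $\theta^\ast=\mu$. At every stationary point that is not a relabeling of $\theta^\ast$, the Hessian $\nabla^2\Ll$ has an eigenvalue below $-2/K$. Consequently, the local minimizers of $\Ll$ are exactly the relabelings of $\theta^\ast$, and all of them are global minimizers.
\end{theorem}

For bounded $\kappa$, assumption (B) reads $\Delta\gtrsim\sigma K\log^2K$. In bounded dimension it reads $\Delta\gtrsim\sigma K\lambda^2$, and $\Delta\gtrsim\sigma K^{3/2}\lambda^2$ suffices for every configuration in every dimension. Local convergence of EM needs only logarithmic separation, so the factor $K$ might look like an artifact of the proof. The next result shows that it is needed.

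\begin{theorem}[Lower bound]\label{thm:lower}
There are universal constants $C,c>0$ with the following property. Let $K\ge C$ be odd, let $d=(K+1)/2$, and let
\[
C\sigma(\log K)^{3/2}\le\Delta\le c\,\sigma K/\sqrt{\log K}.
\]
Then there is an equally weighted mixture of $K$ Gaussians $\mathcal N(\mu_j,\sigma^2I_d)$, with separation $\Delta$ and $\kappa<3$, whose loss $\Ll$ has a strict local minimizer $\theta$ that is not global. One of the means is at distance more than $\Delta$ from every $\theta_k$, and the iterates of $M$ converge to $\theta$ from an open set of initializations.
\end{theorem}

In the example, one component has no center, and one center sits between many components. The unit of mass that must pass from the former to the latter is divided among $(K-1)/2$ parallel paths. Each path carries too little mass to pull the centers along it away from their components.

\subsection{High-level strategy}

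Theorem~\ref{thm:land} follows from a global and a local statement. The global one applies to approximate stationary points, which will let us use it for the empirical loss as well.

\begin{proposition}\label{prop:global}
Assume \textbf{(A)} and \textbf{(B)}. If $\max_k\|M(\theta)_k-\theta_k\|\le\sigma$ and $\|\nabla M(\theta)\|\le3$, then some relabeling of $\theta$ lies in $\B$.
\end{proposition}

\begin{proposition}\label{prop:local}
Assume \textbf{(A)} and \textbf{(B)}. For every $\theta\in\B$,
\[
\|M(\theta)-\mu\|\le\sigma e^{-c\Delta^2/\sigma^2},\qquad\|\nabla M(\theta)\|\le e^{-c\Delta^2/\sigma^2}.
\]
\end{proposition}

\begin{proof}[Proof sketch of Proposition~\ref{prop:global}]
Take $\sigma=1$ and ignore logarithms. The matrix $\Gamma_{jk}=\int w_k\ud Q_j$ is doubly stochastic. Call $\Lambda$ a \emph{circulation} if its rows and columns sum to zero and $|\Lambda_{jk}|\le\Gamma_{jk}$. Adding $\Lambda$ to $\Gamma$ moves the $k$th barycenter by $\sum_j\Lambda_{jk}\mu_j$. Let $\rho$ be the largest Euclidean norm of such a displacement, and let $W$ be the total distance, weighted by $\Gamma$, between the means and the barycenters they contribute to.

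By isoperimetry, two centers can share a component only along a boundary of substantial area, across which mass can be moved cheaply. Together with the curvature bound, this gives $\rho^2\lesssim W+K$. In the other direction, we build circulations from Birkhoff's theorem and from a Gaussian projection, and obtain $W\lesssim K\rho$. Hence $\rho\lesssim K$.

A center with no dominant component produces a circulation with $\rho\gtrsim\Delta/\sqrt{\min\{d,K\}}$, which contradicts (B) when the minimum there is $\sqrt d$ or $\sqrt K$. For the bound with $\kappa$ we use instead that each set of centers receives an integer amount of mass. The fractional masses arriving at an undecided center must then continue along paths through the other centers. There are only $K$ centers, so these paths cannot all be long, and short paths produce negative curvature.
\end{proof}

Full proofs are in Appendix~\ref{app:A}.

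\section{Application: global convergence of sample-based Sinkhorn-EM}\label{sec:sem}

\subsection{Background on Sinkhorn-EM}

Given $\theta^t$, the E-step of Sinkhorn-EM solves the EOT problem between $P_{\theta^t}$ and $Q_n$. The M-step moves each center to the weighted mean of the data assigned to it. In our notation,
\begin{equation}\label{eq:sem}
\theta^{t+1}=M_n(\theta^t).
\end{equation}
Setting $f=0$ in the responsibilities, and normalizing by the mass that each center receives, gives classical EM. We analyze \eqref{eq:sem} as it stands, without added noise, restarts or sample splitting.

\subsection{Finite-sample guarantee for Sinkhorn-EM}

For $\delta\in(0,1/2)$, put $R:=\D+\sigma\sqrt d+4\sigma\sqrt{\log(n/\delta)}$.

\begin{theorem}\label{thm:sem}
Assume \textbf{(A)} and \textbf{(B)}, and let $n\ge CK^{12}(R/\sigma)^4\big(d+\log(1/\delta)\big)$. With probability at least $1-2\delta$, the following statements hold.
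\begin{itemize}
\item[(i)] $\Ll_n$ has exactly one stationary point $\hat\theta$ in $\B$. Its relabelings are the global minimizers of $\Ll_n$, and all other stationary points are strict saddles.
\item[(ii)] For Lebesgue-almost every $\theta^0\in(\RR^d)^K$, the iterates \eqref{eq:sem} converge to a relabeling of $\hat\theta$. Once they enter $\B$, every step at least halves the distance to $\hat\theta$.
\item[(iii)] With $\theta^\ast$ as in Theorem~\ref{thm:land},
\[
\|\hat\theta-\theta^\ast\|\le CK^{3/2}R\,\sqrt{\frac{K+\log(1/\delta)}n}.
\]
\end{itemize}
\end{theorem}

Part (ii) covers any random initialization that has a density given the data. For fixed $K$ and $\delta$, the error in (iii) is of order $(\D+\sigma\sqrt{d+\log n})/\sqrt n$. The local two-component bound of \cite{GM} is of order $\sqrt{d\log n/n}$, and its constant and sample size are exponential in $\Delta^2/\sigma^2$. We have not optimized the powers of $K$.

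The proof transfers the population landscape to the sample through the following estimate.

\begin{proposition}[Uniform approximation of the update]\label{prop:unif}
Assume \textbf{(A)} and \textbf{(B)}, and put $\varepsilon_n:=CK^6(R/\sigma)^2\sqrt{(d+\log(1/\delta))/n}$. With probability at least $1-\delta$, for all $\theta\in(\RR^d)^K$,
\[
\|M_n(\theta)-M(\theta)\|\le\sigma\varepsilon_n,\qquad\|\nabla M(\theta)\|\le\|\nabla M_n(\theta)\|+\varepsilon_n,
\]
and for all $\theta\in\B$ we have $\|\nabla M_n(\theta)\|\le e^{-c\Delta^2/\sigma^2}+\varepsilon_n$.
\end{proposition}

The dual potentials are exponentially ill-conditioned when the components are well separated, so we do not estimate them. A monotonicity argument (Lemma~\ref{lem:mono}) controls the responsibilities directly, with an absolute constant. The proofs are in Appendix~\ref{app:B}.

\section{Conclusion and future work}

For equally weighted and sufficiently separated components, the transport constraint removes every spurious local minimum, and Sinkhorn-EM converges globally with the correct number of centers. The required separation grows linearly in $K$, up to logarithms, when the distances between means are comparable.

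Several questions remain. For unrestricted $\kappa$, our results leave the worst-case threshold between $K$ and $K^{3/2}$, up to logarithms. Our lower bound uses a dimension proportional to $K$, so the threshold in fixed dimension may be smaller. Theorem~\ref{thm:sem} does not bound the number of iterations needed to reach $\B$, and Theorem~\ref{thm:lower} does not say how likely a random initialization is to reach the spurious minimizer. Finally, the proof relies on double stochasticity, and unequal weights are not covered.

\appendix

\section{Proofs of main results in Section~\ref{sec:land}}\label{app:A}

\subsection{Preliminaries}

By rescaling we take $\sigma=1$ in both appendices. Note that $K\D\le e^\lambda$. We write $\E_j$ for expectation over $Y\sim Q_j$, and under $\E_j$ we put $Z=Y-\mu_j$. Thus $K\int\cdot\ud Q=\sum_j\E_j$.

A \emph{softmax family with slopes $\theta$} is a vector of functions $w_k(y)\propto\exp(\psi_k+\ip{\theta_k}y)$ with $\sum_kw_k=1$, for some $\psi\in\RR^K$. The responsibilities are of this form. For $S\subseteq[K]$ let $w_S=\sum_{k\in S}w_k$, and for $g\in\RR^K$ let $\Var_w(g)=\sum_{k<l}w_kw_l(g_k-g_l)^2$. We will use
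\begin{equation}\label{eq:soft}
\nabla w_k=\sum_lw_kw_l(\theta_k-\theta_l),\qquad\Var_w(g)\le\sum_kw_kg_k^2,\qquad\Var_w(g)\le2\sum_kw_k(1-w_k)g_k^2.
\end{equation}

\begin{lemma}\label{lem:der}
Let $\nu$ have a finite second moment. Then $\Ll_\nu$ is $C^2$ and satisfies \eqref{eq:grad}. For $v\in(\RR^d)^K$,
\begin{equation}\label{eq:jac}
\ip v{\nabla M_\nu(\theta)v}=\min_{\alpha\in\RR^K}H_\nu(v,\alpha),\qquad H_\nu(v,\alpha):=K\int\Var_{w(y)}\big((\ip{v_k}y-\alpha_k)_k\big)\ud\nu(y),
\end{equation}
where $w$ denotes the responsibilities for $(\theta,\nu)$. Moreover,
\begin{equation}\label{eq:desc}
\Ll_\nu(M_\nu(\theta))\le\Ll_\nu(\theta)-\|M_\nu(\theta)-\theta\|^2/(2K).
\end{equation}
The loss $\Ll_\nu$ attains its minimum, and it is real analytic if $\nu$ has finite support.
\end{lemma}
\begin{proof}
Substituting $\psi_k=f_k-\|\theta_k\|^2/2$ in \eqref{eq:semidual} gives $\Ll_\nu(\theta)=\|\theta\|^2/(2K)-\Psi(\theta)+\text{const}$, where
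\[
\Psi(\theta)=\min_\psi\Big\{\int\log\sum_ke^{\psi_k+\ip{\theta_k}y}\ud\nu(y)-\frac1K\sum_k\psi_k\Big\}.
\]
The function in braces is $C^2$ and jointly convex. Its second derivative in the direction $(v,-\alpha)$ is $H_\nu(v,\alpha)/K$. On $\{\sum_k\psi_k=0\}$ it is coercive in $\psi$, with a positive definite Hessian in $\psi$. By the implicit function theorem the minimizer is $C^1$ in $\theta$, and it is analytic when the integral is a finite sum. Hence $\nabla\Psi=M_\nu/K$, and $\nabla^2\Psi$ is the Schur complement described by \eqref{eq:jac}. Inequality \eqref{eq:desc} follows from the tangent inequality for the convex function $\Psi$. Finally, $\Ll_\nu(\theta)\ge\frac12W_2^2(P_\theta,\nu)\to\infty$ as $\|\theta\|\to\infty$.
\end{proof}

\begin{lemma}\label{lem:comp}
Assume \textbf{(A)}. Let $u$ be a unit vector and let $h:\RR^d\to[0,1]$ be measurable.
\begin{itemize}
\item[(a)] Under $Q_j$, the variables $\ip uZ$ and $\ip u{\nabla V_j(Y)}$ are subGaussian with proxies $1$ and $\beta$. If $\xi$ is either of them and $p\in\{1,2\}$, then $\E_j[h|\xi|^p]\le C\lambda^{p/2}\,\E_jh+e^{-10\lambda}$.
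\item[(b)] $Q_j(\|Z\|>\sqrt d+t)\le e^{-t^2/2}$ for $t\ge0$.
\item[(c)] $\E_j|F-\E_jF|\le C\,\E_j\|\nabla F\|$ for every bounded smooth function $F$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\nabla^2V_j\succeq I$, every $1$-Lipschitz function is subGaussian about its mean with proxy $1$, and $\E_j\|Z\|^2\le d$ \cite{BGL}. This gives (b) and the claim about $\ip uZ$. Part (c) is Cheeger's inequality, which follows from the Gaussian isoperimetric inequality of \cite{BL}. The bound $\nabla^2V_j\preceq\beta I$ gives
\[
-V_j(y)+\ip x{\nabla V_j(y)}\le-V_j(y-x)+\beta\|x\|^2/2.
\]
Exponentiating and integrating in $y$ proves the claim about $\nabla V_j$. For the last assertion in (a), split the expectation according to whether $|\xi|\le C\sqrt\lambda$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $w,w'$ be softmax families with the same slopes, and let $\nu$ be a probability measure. For every $k$,
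\[
\int|w_k-w_k'|\ud\nu\le2\sum_i\Big|\int(w_i-w_i')\ud\nu\Big|.
\]
\end{lemma}
\begin{proof}
Order the indices so that $\psi_i'-\psi_i$ is nonincreasing. For $S=\{1,\dots,r\}$, comparing the odds $w_S/(1-w_S)$ shows that $w_S'\ge w_S$ pointwise. Therefore $\int|w_S'-w_S|\ud\nu=\int(w_S'-w_S)\ud\nu$, which is at most the sum on the right. Each $w_k$ is a difference of two such functions $w_S$.
\end{proof}

For the population responsibilities at a point $\theta$, define
\[
\Gamma_{jk}:=\E_jw_k,\qquad\Gamma_j(S):=\E_jw_S,\qquad\bar\mu_k:=\sum_j\Gamma_{jk}\mu_j.
\]
The rows of $\Gamma$ sum to one because $\sum_kw_k=1$, and its columns sum to one because $\int w_k\ud Q=1/K$. Since $M(\theta)_k-\bar\mu_k=\sum_j\E_j[w_kZ]$, Lemma~\ref{lem:comp}(a) applied in each direction $u$ gives
\begin{equation}\label{eq:bary}
\|M(\theta)_k-\bar\mu_k\|\le C\sqrt\lambda.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:global}}

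By hypothesis and \eqref{eq:bary}, $\|\theta_k-\bar\mu_k\|\le C\sqrt\lambda$. Put
\[
a^j_{kl}:=\E_j[w_kw_l],\qquad\ell_{kl}:=1+\|\theta_k-\theta_l\|.
\]
Each $\bar\mu_k$ lies in the convex hull of the means, so (B) gives $\ell_{kl}\le2\D$ and $\|\theta_k-\mu_j\|\le2\D$.

\paragraph{Step 1: Removing the noise from the curvature bound.}
We claim that for every $v\in(\RR^d)^K$ there is $\alpha\in\RR^K$ such that the numbers $g_{jk}:=\ip{v_k}{\mu_j}-\alpha_k$ satisfy
\begin{equation}\label{eq:energy}
\sum_j\sum_{k<l}a^j_{kl}(g_{jk}-g_{jl})^2\le C\lambda\|v\|^2.
\end{equation}
By \eqref{eq:jac}, choose $\alpha$ with $H_Q(v,\alpha)\le3\|v\|^2$. The left side of \eqref{eq:energy} is $\sum_j\E_j\Var_w(g_{j\cdot})$, and under $Q_j$ we have $g_{jk}=(\ip{v_k}Y-\alpha_k)-\ip{v_k}Z$. By \eqref{eq:soft}, the left side is therefore at most $6\|v\|^2+2\sum_{j,k}\E_j[w_k\ip{v_k}Z^2]$. Lemma~\ref{lem:comp}(a) and $\sum_j\Gamma_{jk}=1$ prove the claim.

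\paragraph{Step 2: A cut inequality inside each component.}
For every $j$ and $S\subseteq[K]$,
\begin{equation}\label{eq:cut}
\Gamma_j(S)\big(1-\Gamma_j(S)\big)\le C\sum_{k\in S,\,l\notin S}a^j_{kl}\,\ell_{kl}.
\end{equation}
Indeed, let $F=w_S$. The left side equals $\E_j[F(1-F)]+\E_j(F-\E_jF)^2$. The first term is $\sum_{k\in S,l\notin S}a^j_{kl}$. The second is at most $\E_j|F-\E_jF|\le C\E_j\|\nabla F\|$ by Lemma~\ref{lem:comp}(c). By \eqref{eq:soft}, $\nabla F=\sum_{k\in S,l\notin S}w_kw_l(\theta_k-\theta_l)$, and \eqref{eq:cut} follows.

\paragraph{Step 3: Circulations move the barycenters little.}
Recall that a circulation is a $K\times K$ matrix $\Lambda$ with zero row and column sums and $|\Lambda_{jk}|\le\Gamma_{jk}$. Define
\[
\rho:=\max_\Lambda\Big(\sum_k\Big\|\sum_j\Lambda_{jk}\mu_j\Big\|^2\Big)^{1/2},\qquad W:=\sum_{j,k}\Gamma_{jk}\|\mu_j-\bar\mu_k\|,\qquad T:=\sum_j\sum_{k<l}a^j_{kl}\ell_{kl}^2.
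\]
Fix $v$, let $g$ be as in Step 1, and put $\bar g_j=\sum_k\Gamma_{jk}g_{jk}$. Applying \eqref{eq:cut} to $S=\{k:g_{jk}>t\}$ and integrating over $t\in\RR$ gives
\[
\sum_k\Gamma_{jk}|g_{jk}-\bar g_j|\le2\sum_{k<l}\Gamma_{jk}\Gamma_{jl}|g_{jk}-g_{jl}|\le C\sum_{k<l}a^j_{kl}\ell_{kl}|g_{jk}-g_{jl}|.
\]
Sum over $j$, and use Cauchy--Schwarz and \eqref{eq:energy}. For every circulation we obtain
\[
\sum_{j,k}\Lambda_{jk}\ip{v_k}{\mu_j}=\sum_{j,k}\Lambda_{jk}(g_{jk}-\bar g_j)\le C\sqrt{\lambda T}\,\|v\|.
\]
As $v$ is arbitrary, $\rho^2\le C\lambda T$.

To bound $T$, let $\bar\theta(y)=\sum_kw_k(y)\theta_k$. By \eqref{eq:soft}, $\operatorname{div}\bar\theta=\sum_{k<l}w_kw_l\|\theta_k-\theta_l\|^2$. Integration by parts and Lemma~\ref{lem:comp}(a) give
\[
\E_j\operatorname{div}\bar\theta=\sum_k\E_j\big[w_k\ip{\theta_k-\mu_j}{\nabla V_j}\big]\le\sum_k\|\theta_k-\mu_j\|\big(C\sqrt\lambda\,\Gamma_{jk}+e^{-10\lambda}\big).
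\]
Hence $T\le K+2\sum_j\E_j\operatorname{div}\bar\theta\le C\sqrt\lambda\,W+CK\lambda$, and
\begin{equation}\label{eq:rhoW}
\rho^2\le C\lambda^{3/2}W+CK\lambda^2.
\end{equation}

\paragraph{Step 4: Constructing circulations.}
By Birkhoff's theorem there is a random permutation $(J_1,\dots,J_K)$ of $[K]$ with $\mathbb P(J_l=j)=\Gamma_{jl}$. Fix $k$ and $\xi\in[-1,1]^K$. The matrix
\[
\Lambda_{jl}:=\tfrac12\E\big[(\xi_{J_k}-\E\xi_{J_k})\,\mathbf 1\{J_l=j\}\big]
\]
is a circulation, and $\sum_j\Lambda_{jk}\mu_j=\frac12\sum_j\Gamma_{jk}\xi_j(\mu_j-\bar\mu_k)$. Therefore
\begin{equation}\label{eq:one}
\Big\|\sum_j\Gamma_{jk}\xi_j(\mu_j-\bar\mu_k)\Big\|\le2\rho\qquad\text{for all }k\text{ and }\xi\in[-1,1]^K.
\end{equation}
Choosing signs gives $\sum_j\Gamma_{jk}|\ip u{\mu_j-\bar\mu_k}|\le2\rho\|u\|$ for every $u\in\RR^d$. Let $\Pi$ be an orthogonal projection of rank $r$. Averaging over a standard Gaussian vector $u$ in its range yields
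\begin{equation}\label{eq:rank}
\sum_j\Gamma_{jk}\|\Pi(\mu_j-\bar\mu_k)\|\le3\sqrt r\,\rho.
\end{equation}

We now treat all centers at once. Define the linear map $G:\RR^{K\times K}\to(\RR^d)^K$ by
\[
(Gh)_k=\sum_j\Gamma_{jk}h_{jk}(\mu_j-\bar\mu_k).
\]
Let $P$ be the orthogonal projection onto the matrices $h$ for which $(\Gamma_{jk}h_{jk})$ has zero row and column sums. This subspace has codimension at most $2K$, and on it $\|Gh\|\le\rho\max_{j,k}|h_{jk}|$. Take for $h$ the image under $P$ of a standard Gaussian matrix. Its entries are centered Gaussians of variance at most one, so the Hilbert--Schmidt norm of $GP$ satisfies
\[
\|GP\|_{\mathrm{HS}}^2=\E\|Gh\|^2\le\rho^2\,\E\max_{j,k}h_{jk}^2\le C\lambda\rho^2.
\]
The map $G-GP$ has rank at most $2K$. By the Eckart--Young theorem, the eigenvalues of $GG^\top$ other than the $2K$ largest sum to at most $C\lambda\rho^2$.

The matrix $GG^\top$ is block diagonal, with $k$th block $\sum_j\Gamma_{jk}^2(\mu_j-\bar\mu_k)(\mu_j-\bar\mu_k)^\top$. Choose an eigenbasis adapted to the blocks. Let $\Pi_k$ project onto those of the top $2K$ eigenvectors that belong to block $k$, and let $r_k$ be its rank. Then $\sum_kr_k\le2K$ and
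\[
\sum_{j,k}\Gamma_{jk}^2\|(I-\Pi_k)(\mu_j-\bar\mu_k)\|^2\le C\lambda\rho^2.
\]
Cauchy--Schwarz over these $K^2$ terms, together with \eqref{eq:rank}, gives
\[
W\le CK\sqrt\lambda\,\rho+3\rho\sum_k\sqrt{r_k}\le CK\sqrt\lambda\,\rho.
\]
Substituting in \eqref{eq:rhoW}, we get $\rho^2\le CK\lambda^2(\rho+1)$, and so
\begin{equation}\label{eq:rho}
\rho\le CK\lambda^2.
\end{equation}

\paragraph{Step 5: Every column of $\Gamma$ has an entry of at least $3/4$.}
Fix a center $k_0$.

\emph{Case 1: the minimum in (B) is $\sqrt d$ or $\sqrt K$.} The vectors $\mu_j-\bar\mu_{k_0}$ span a space of dimension at most $\min\{d,K\}$. By \eqref{eq:rank}, \eqref{eq:rho} and (B),
\[
\sum_j\Gamma_{jk_0}\|\mu_j-\bar\mu_{k_0}\|\le\Delta/8.
\]
All means except the one nearest to $\bar\mu_{k_0}$ are at distance at least $\Delta/2$ from it. Their total weight is therefore at most $1/4$.

\emph{Case 2: the minimum in (B) is $\kappa$.} Number the components so that $\gamma_j:=\Gamma_{jk_0}$ is nonincreasing, and fix $r\in\{2,\dots,K\}$. Take an orthonormal basis of $\operatorname{span}\{\mu_i-\mu_1:i\le r\}$. For each basis vector $u$, apply Step 1 with $v_{k_0}=u$ and $v_k=0$ for $k\ne k_0$. Use the resulting numbers $g_{jk}$ as the coordinates of vectors $x_{jk}$. These vectors have three properties:
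\begin{itemize}
\item for $k\ne k_0$, the vector $x_{jk}$ does not depend on $j$, so there are at most $2K$ distinct vectors;
\item the vectors $z_i:=x_{ik_0}$, $i\le r$, satisfy $\|z_i-z_{i'}\|=\|\mu_i-\mu_{i'}\|\ge\Delta$ for $i\ne i'$;
\item $\sum_j\sum_{k<l}a^j_{kl}\|x_{jk}-x_{jl}\|^2\le C\lambda r$.
\end{itemize}
For $i\le r$ let $\phi_i(x)=(\Delta/2-\|x-z_i\|)_+$. These functions are $1$-Lipschitz and are positive on disjoint sets, so $\sum_i(\phi_i(x)-\phi_i(x'))^2\le2\|x-x'\|^2$. Hence
\begin{equation}\label{eq:upper}
\sum_{i\le r}\mathcal E_i\le C\lambda r,\qquad\text{where}\quad\mathcal E_i:=\sum_j\sum_{k<l}a^j_{kl}\big(\phi_i(x_{jk})-\phi_i(x_{jl})\big)^2.
\end{equation}
Let $N_i\ge1$ be the number of distinct vectors $x_{jk}$ at which $\phi_i>0$. Then $\sum_iN_i\le2K$.

Fix $i$. The values of $\phi_i$ at the vectors $x_{jk}$ are $0=t_0<t_1<\dots<t_p=\Delta/2$, with $p\le N_i$. For $1\le s\le p$, put $S_j^s=\{k:\phi_i(x_{jk})\ge t_s\}$. A center $k\ne k_0$ belongs to $S_j^s$ for all $j$ or for none, and column $k$ of $\Gamma$ sums to one. Therefore
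\[
\sum_j\Gamma_j(S_j^s)=\text{an integer}+\sum_{j:\,k_0\in S_j^s}\gamma_j.
\]
The last sum includes $\gamma_i$ and omits $\gamma_{i'}$ for every other $i'\le r$, so it lies in $[\gamma_r,1-\gamma_r]$. The distance to the integers is subadditive, and for $x\in[0,1]$ it is at most $2x(1-x)$. With \eqref{eq:cut} and $\ell_{kl}\le2\D$, this gives
\[
\gamma_r\le2\sum_j\Gamma_j(S_j^s)\big(1-\Gamma_j(S_j^s)\big)\le C\D\sum_j\sum_{k\in S_j^s,\,l\notin S_j^s}a^j_{kl}.
\]
The difference $|\phi_i(x_{jk})-\phi_i(x_{jl})|$ is the sum of $t_s-t_{s-1}$ over the levels $s$ at which $S_j^s$ separates $k$ from $l$. Its square is at least the sum of the squares of these increments. Consequently,
\[
\mathcal E_i\ge\frac{c\gamma_r}\D\sum_{s=1}^p(t_s-t_{s-1})^2\ge\frac{c\gamma_r\Delta^2}{\D N_i}.
\]
Since $\sum_{i\le r}1/N_i\ge r^2/(2K)$, comparison with \eqref{eq:upper} gives $\gamma_r\le C\lambda K\D/(r\Delta^2)$. Summing over $r\ge2$ and using (B),
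\[
1-\gamma_1\le C\lambda^2K\kappa/\Delta\le1/4.
\]

\paragraph{Step 6: Conclusion.}
For each $k$ choose $j(k)$ with $\Gamma_{j(k)k}\ge3/4$. The rows of $\Gamma$ sum to one, so $k\mapsto j(k)$ is a permutation. Taking $\xi$ in \eqref{eq:one} to be the indicator of $j(k)$ gives $\|\mu_{j(k)}-\bar\mu_k\|\le3\rho$. By \eqref{eq:rho} and (B),
\[
\|\theta_k-\mu_{j(k)}\|\le3\rho+C\sqrt\lambda\le\Delta/10.\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:local}}

Translate so that $\mu_1=0$, and let $\theta\in\B$. Let $w^0$ be the softmax family with $w_k^0(y)\propto e^{-\|y-\theta_k\|^2/2}$. For $j\ne k$ put $b=\|\mu_j-\mu_k\|\ge\Delta$. Then $\|\mu_j-\theta_j\|\le0.1b$, $\|\mu_j-\theta_k\|\ge0.9b$ and $\|\theta_k-\theta_j\|\le1.2b$. Under $Q_j$,
\[
w_k^0(Y)\le\min\big\{1,\exp\big(-0.4b^2+\ip Z{\theta_k-\theta_j}\big)\big\}.
\]
Splitting according to whether the inner product exceeds $0.2b^2$ gives $\E_jw_k^0\le\zeta:=2e^{-\Delta^2/72}$. Thus $\E_j|w_k^0-\mathbf 1_{j=k}|\le K\zeta$ for all $j,k$, and $|\int w_k^0\ud Q-1/K|\le K\zeta$. By Lemma~\ref{lem:mono}, $\int|w_k-w_k^0|\ud Q\le2K^2\zeta$. Hence
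\begin{equation}\label{eq:small}
\E_j|w_k-\mathbf 1_{j=k}|\le3K^3\zeta\qquad\text{for all }j,k.
\end{equation}

We have $M(\theta)_k-\mu_k=\sum_j\E_j[(w_k-\mathbf 1_{j=k})(Y-\mu_k)]$. Testing against a unit vector and using Cauchy--Schwarz, we find that its norm is at most $CK\D(K^3\zeta)^{1/2}$. Likewise, \eqref{eq:soft}, \eqref{eq:small} and the bound $\E_j\ip{v_k}Y^4\le C\D^4\|v_k\|^4$ give
\[
H_Q(v,0)\le2\sum_{j,k}\E_j\big[w_k(1-w_k)\ip{v_k}Y^2\big]\le CK\D^2(K^3\zeta)^{1/2}\|v\|^2.
\]
By (B), $\Delta^2\ge C_0^2\lambda$, so the powers of $K$ and $\D$ are absorbed by the exponential. This proves the first bound, and also
\begin{equation}\label{eq:H0}
H_Q(v,0)\le e^{-c\Delta^2}\|v\|^2\qquad\text{for }\theta\in\B.
\end{equation}
The second bound now follows from \eqref{eq:jac}.\qed

\subsection{Proof of Theorem~\ref{thm:land}}

By Proposition~\ref{prop:local}, $M$ is a contraction of the closed convex set $\B$ into itself. It therefore has a unique fixed point $\theta^\ast$ there, and $\|\theta^\ast-\mu\|\le e^{-c\Delta^2}$. In the Gaussian case, the posterior probabilities of the components form a softmax family with slopes $\mu$ and have the correct marginals. They are therefore the responsibilities at $\mu$, and $M(\mu)=\mu$.

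If a stationary point is not a relabeling of $\theta^\ast$, then none of its relabelings lies in $\B$. Proposition~\ref{prop:global} forces $\|\nabla M\|>3$ there, and \eqref{eq:grad} gives the eigenvalue bound. Finally, $\Ll$ attains its minimum and is invariant under relabeling, so its minimizers are exactly the relabelings of $\theta^\ast$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Step 1: The configuration.}
Write $K=2m+1$ and $A=\Delta/\sqrt2$, and let $e_0,\dots,e_m$ be the standard basis of $\RR^d$. Label both the components and the centers by $o,p_1,\dots,p_m,q_1,\dots,q_m$. Set
\[
\mu_o=-2Ae_0,\qquad\mu_{p_i}=2Ae_i,\qquad\mu_{q_i}=A(e_i+2e_0).
\]
The separation is $\sqrt2A=\Delta$ and the diameter is $\sqrt{17}A$. Thus $\kappa<3$, and $\lambda$ is of order $\log K$. Define reference centers by $\theta^\circ_{p_i}=\mu_{p_i}$, $\theta^\circ_{q_i}=\mu_{q_i}$ and $\theta^\circ_o=2Ae_0$.

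Put $F_{p_i}=0$, $F_{q_i}=5/2$ and $F_o=3$. The scores $F_k-\|\mu_j-\theta_k^\circ\|^2/(2A^2)$ are as follows, where $l\ne i$.
\[
\begin{array}{c|ccccc}
j\ \backslash\ k&p_i&p_l&q_i&q_l&o\\\hline
o&-4&-4&-6&-6&-5\\
p_i&0&-4&0&-2&-1\\
q_i&-5/2&-9/2&5/2&3/2&5/2
\end{array}
\]
Call $(j,k)$ \emph{planned} if $k$ maximizes the score for component $j$. The planned pairs are
\[
(o,p_i),\quad(p_i,p_i),\quad(p_i,q_i),\quad(q_i,q_i),\quad(q_i,o),\qquad i\in[m].
\]
Every other pair falls short of the maximum by at least one.

The symmetric group on $[m]$ acts on the labels and on $e_1,\dots,e_m$, and it preserves $Q$. Let $\epsilon=1/40$, and let $\mathcal U$ be the set of equivariant $\theta$ with $\|\theta_k-\theta_k^\circ\|\le\epsilon A$ for all $k$. This set is compact and convex. Fix $\theta\in\mathcal U$. By uniqueness of the optimal potential, $M(\theta)$ is equivariant, $\Gamma$ is invariant, and $f_k$ depends only on the type $o$, $p$ or $q$ of $k$.

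\paragraph{Step 2: The mass follows the planned pairs.}
Put $u_{jk}=f_k-\|\mu_j-\theta_k\|^2/2$. Under $Q_j$ we have $w_k/w_l=\exp(u_{jk}-u_{jl}+\ip Z{\theta_k-\theta_l})$, and $\|\theta_k-\theta_l\|\le4A$. A Gaussian tail bound gives
\begin{equation}\label{eq:negl}
u_{jk}\le u_{jl}-\epsilon A^2\text{ for some }l\quad\Longrightarrow\quad\Gamma_{jk}\le2e^{-cA^2}\le K^{-10}.
\end{equation}
Write $f_k=(F_k+\varphi_k)A^2$. Then $u_{jk}/A^2$ equals $\varphi_k$ plus the tabulated score, up to an error of at most $5\epsilon$.

Suppose that two consecutive values of $\varphi$ differ by at least $11\epsilon$. Let $U$ be the set of centers above this gap, and let $N(U)$ be the set of components with a planned pair into $U$. By \eqref{eq:negl}, these components send mass at most $K^{-8}$ outside $U$, so $|N(U)|\le|U|+K^{-8}$. But $U$ is a nonempty proper union of types. For the unions $p$, $q$, $o$, $p\cup q$, $p\cup o$, $q\cup o$, the pairs $(|U|,|N(U)|)$ are
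\[
(m,m+1),\quad(m,2m),\quad(1,m),\quad(2m,2m+1),\quad(m+1,2m+1),\quad(m+1,2m).
\]
Each of them violates that inequality. Hence $\max\varphi-\min\varphi\le22\epsilon$.

Since $22\epsilon+10\epsilon-1\le-\epsilon$, implication \eqref{eq:negl} now applies to every unplanned pair. Symmetry and the row and column sums then determine $\Gamma$ up to errors $O(K^{-8})$:
\begin{equation}\label{eq:flow}
\Gamma_{op_i},\ \Gamma_{p_iq_i},\ \Gamma_{q_io}=\frac1m+O(K^{-8}),\qquad\Gamma_{p_ip_i},\ \Gamma_{q_iq_i}=1-\frac1m+O(K^{-8}).
\end{equation}
It follows that $\|\bar\mu_k-\theta_k^\circ\|\le CA/\sqrt m$ for all $k$. With \eqref{eq:bary}, this shows that $M(\mathcal U)\subseteq\mathcal U$ when $K$ and $A/\sqrt{\log K}$ are large. By Brouwer's theorem, $M$ has a fixed point $\theta\in\mathcal U$.

\paragraph{Step 3: The fixed point is stable in all directions.}
Put $t_{jk}=\E_j[w_k(1-w_k)]$. For unplanned pairs, $t_{jk}\le K^{-10}$. We claim that for planned pairs
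\begin{equation}\label{eq:t}
t_{jk}\le C\sqrt{\log K}/(Am).
\end{equation}
Take $u=e_i$ if $k=p_i$, and $u=(e_i+e_0)/\sqrt2$ if $k=q_i$. In both cases $\ip u{\theta_k-\theta_l}\ge A/2$ for every $l\ne k$. By \eqref{eq:soft} and Gaussian integration by parts,
\[
\tfrac A2\,t_{jk}\le\E_j\ip u{\nabla w_k}=\E_j[w_k\ip uZ]=-\E_j[(1-w_k)\ip uZ].
\]
By \eqref{eq:flow}, $\min\{\Gamma_{jk},1-\Gamma_{jk}\}\le2/m$. Lemma~\ref{lem:comp}(a) therefore proves \eqref{eq:t} for $k\ne o$. For the pair $(q_i,o)$, use $w_o(1-w_o)\le w_{q_i}(1-w_{q_i})+\sum_{l\notin\{q_i,o\}}w_l$.

Now choose $\alpha_k=\ip{v_k}{\theta_k^\circ}$ in \eqref{eq:jac}. By \eqref{eq:soft} and Lemma~\ref{lem:comp}(a),
\[
\ip v{\nabla M(\theta)v}\le4\sum_{j,k}t_{jk}\ip{v_k}{\mu_j-\theta_k^\circ}^2+C\sum_{j,k}\big(t_{jk}\log K+K^{-10}\big)\|v_k\|^2.
\]
For each $k$, the sum of $\ip{v_k}{\mu_j-\theta_k^\circ}^2$ over the planned pairs $(j,k)$ is at most $8A^2\|v_k\|^2$. For $k=o$ this holds because the vectors $\mu_{q_i}-\theta_o^\circ=Ae_i$ are orthogonal. Each center belongs to at most $m$ planned pairs. Therefore
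\[
\|\nabla M(\theta)\|\le C\,\frac{A\sqrt{\log K}}m+C\,\frac{(\log K)^{3/2}}A+CK^{-7}\le\frac12
\]
in the stated range of $\Delta$. Hence $\theta$ is an attracting fixed point of $M$, and by \eqref{eq:grad} it is a strict local minimizer of $\Ll$.

Every center is at distance at least $2\sqrt2A-\epsilon A>\Delta$ from $\mu_o$. Taking $f=0$ in \eqref{eq:semidual} bounds $\Ll$ below by the negative log-likelihood plus a constant, with equality at $\mu$. Since $P_\theta\ne P_\mu$ and Gaussian location mixtures are identifiable, $\Ll(\theta)>\Ll(\mu)$.\qed

\section{Proofs for sample-based Sinkhorn-EM}\label{app:B}

We keep $\sigma=1$ and translate so that $\mu_1=0$. At a given $\theta$, let $w$ and $w^n$ be the responsibilities for $Q$ and $Q_n$. By Lemma~\ref{lem:comp}(b), $Q(\|y\|>R)\le(\delta/n)^8$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:tail}
\int_{\|y\|>R}\|y\|^2\ud Q\le CR^2/n.
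\end{equation}

\subsection{Proof of Proposition~\ref{prop:unif}}

\paragraph{Step 1: The good event.}
Intersections of at most $2K$ half-spaces form a class of VC dimension $O(Kd\log(2K))$ \cite{BEHW}. The uniform law of large numbers for VC classes \cite[Chapter 8]{Ver} and McDiarmid's inequality show that, with probability at least $1-\delta/2$,
\[
|Q_n(E)-Q(E)|\le\eta:=CK\sqrt{(d+\log(1/\delta))/n}
\]
for every such intersection $E$. With probability at least $1-\delta/2$ we also have $\max_i\|Y_i\|\le R$. We work on the intersection of these two events.

\paragraph{Step 2: Integrals of softmax families.}
For any softmax family, $w_k(y)$ is the probability that $k$ maximizes $\psi_l+\ip{\theta_l}y+\chi_l$ over $l$, where the $\chi_l$ are independent standard Gumbel variables. Thus $w_k$ is an average of indicators of intersections of $K-1$ half-spaces. Using two independent Gumbel vectors, $w_kw_l$ is a similar average with $2K-2$ half-spaces. In particular, $|\int w_k\ud(Q_n-Q)|\le\eta$.

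Let $g$ be affine, with $|g|\le b$ on the ball of radius $R$ about the origin. Outside the ball, $|g(y)|\le b\|y\|/R$. Apply the layer-cake formula to the positive and negative parts of $g$ up to level $b$, which adds one half-space, and bound the remainder by \eqref{eq:tail}. This gives
\begin{equation}\label{eq:vc}
\Big|\int w_k\,g\ud(Q_n-Q)\Big|\le Cb\eta,\qquad\Big|\int w_kw_l\,g^2\ud(Q_n-Q)\Big|\le Cb^2\eta.
\end{equation}

\paragraph{Step 3: The update.}
Since $\int w_i^n\ud Q_n=1/K=\int w_i\ud Q$, Lemma~\ref{lem:mono} with $\nu=Q_n$ gives
\begin{equation}\label{eq:wn}
\int|w_k^n-w_k|\ud Q_n\le2\sum_i\Big|\int w_i\ud(Q_n-Q)\Big|\le2K\eta.
\end{equation}
Decompose
\begin{equation}\label{eq:dec}
M_n(\theta)_k-M(\theta)_k=K\int y\,(w_k^n-w_k)\ud Q_n+K\int y\,w_k\ud(Q_n-Q).
\end{equation}
By \eqref{eq:vc} and \eqref{eq:wn}, this vector has norm at most $CK^2R\eta$. The first assertion follows.

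\paragraph{Step 4: The Jacobian.}
Let $\|v\|=1$ and $\max_k|\alpha_k|\le2KR$. The affine functions $\ip{v_k-v_l}y-\alpha_k+\alpha_l$ are bounded by $CKR$ on the ball. Also, $\sum_{k,l}|w_k^nw_l^n-w_kw_l|\le2\sum_k|w_k^n-w_k|$. By \eqref{eq:vc} and \eqref{eq:wn},
\begin{equation}\label{eq:HH}
|H_{Q_n}(v,\alpha)-H_Q(v,\alpha)|\le CK^5R^2\eta\le\varepsilon_n.
\end{equation}

The minimum of $H_{Q_n}(v,\cdot)$ is attained at such an $\alpha$. To see this, note that $|\ip{v_k-v_l}{Y_i}|\le2R$ for all $k,l,i$. If two consecutive values of $\alpha$ differ by more than $2R$, shrinking that gap to $2R$ does not increase any of the squares in $H_{Q_n}$. A minimizer can therefore be chosen with range at most $2KR$, and then shifted so that its smallest entry is zero.

For this minimizer, \eqref{eq:jac} and \eqref{eq:HH} give
\[
\ip v{\nabla M(\theta)v}\le H_Q(v,\alpha)\le\ip v{\nabla M_n(\theta)v}+\varepsilon_n,
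\]
which proves the second assertion. For $\theta\in\B$, take $\alpha=0$ in \eqref{eq:HH} and use \eqref{eq:H0} to obtain the third.\qed

\subsection{Proof of Theorem~\ref{thm:sem}}

The condition on $n$ ensures that $\varepsilon_n\le1/4$ and $n>d$. We work on the event constructed in the proof of Proposition~\ref{prop:unif}. Since $Q$ has a density, we may also assume that the sample affinely spans $\RR^d$.

\paragraph{Part (i).}
By Propositions~\ref{prop:local} and~\ref{prop:unif}, $M_n$ maps $\B$ into itself and $\|\nabla M_n\|\le1/2$ on $\B$. Hence $M_n$ has a unique fixed point $\hat\theta$ in $\B$, and inside $\B$ each step at least halves the distance to $\hat\theta$.

Let $\theta$ be any fixed point of $M_n$ with $\|\nabla M_n(\theta)\|\le2$. By Proposition~\ref{prop:unif}, it satisfies the hypotheses of Proposition~\ref{prop:global}, so it is a relabeling of $\hat\theta$. At every other fixed point, $\nabla M_n$ has an eigenvalue above $2$, and the point is a strict saddle by \eqref{eq:grad}. Since $\Ll_n$ attains its minimum, the relabelings of $\hat\theta$ are its global minimizers.

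\paragraph{Part (ii).}
We use two published results.
\begin{itemize}
\item Let $\Phi$ be real analytic, and let $(x^t)$ be a bounded sequence. Suppose that $\Phi(x^t)-\Phi(x^{t+1})\ge c\|\nabla\Phi(x^t)\|\,\|x^{t+1}-x^t\|$ for some $c>0$, and that $\Phi(x^t)=\Phi(x^{t+1})$ only if $x^t=x^{t+1}$. Then $(x^t)$ converges \cite[Theorem 3.2]{AMA}.
\item Let $\mathcal M$ be a $C^1$ self-map of a Euclidean space whose Jacobian is everywhere invertible. Then the points whose orbits converge to a fixed point at which the Jacobian has an eigenvalue of modulus greater than one form a null set \cite[Theorem 2]{Lee}.
\end{itemize}
After the first step, all centers lie in the convex hull of the data. By Lemma~\ref{lem:der}, the first result applies with $\Phi=\Ll_n$ and $c=1/2$. Thus every orbit of $M_n$ converges, and by continuity its limit is a fixed point.

Let $\mathcal A$ be the affine space of those $\theta$ whose average center equals the sample mean. The map $M_n$ takes values in $\mathcal A$. It is unchanged when all centers are translated by the same vector, so it factors through the orthogonal projection onto $\mathcal A$.

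All responsibilities are positive. By \eqref{eq:jac}, $\ip v{\nabla M_n(\theta)v}=0$ if and only if each $\ip{v_k-v_l}{Y_i}$ is independent of $i$. As the sample affinely spans $\RR^d$, this means that $v_1=\dots=v_K$. The symmetric matrix $\nabla M_n(\theta)$ is therefore invertible on the tangent space of $\mathcal A$, and that space contains all its eigenvectors with nonzero eigenvalue.

By the second result and part (i), the points of $\mathcal A$ whose orbits do not converge to a relabeling of $\hat\theta$ form a null set in $\mathcal A$. Its preimage under the projection is a null set in $(\RR^d)^K$.

\paragraph{Part (iii).}
The contraction property gives $\|\hat\theta-\theta^\ast\|\le2\|M_n(\theta^\ast)-M(\theta^\ast)\|$. We apply \eqref{eq:dec} at the deterministic point $\theta^\ast$.

For $s\in\{-1,1\}^K$, the function $\sum_is_iw_i$ is bounded by one. Hoeffding's inequality and a union bound over $s$ show that, with probability at least $1-\delta/2$,
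\[
\sum_i\Big|\int w_i\ud(Q_n-Q)\Big|\le C\sqrt{(K+\log(1/\delta))/n}.
\]
By the first inequality in \eqref{eq:wn}, the first terms in \eqref{eq:dec}, taken over all $k$, form a vector of norm at most $CK^{3/2}R\sqrt{(K+\log(1/\delta))/n}$.

For the second terms, the vector $(y\,w_k(y)\mathbf 1_{\|y\|\le R})_k$ has norm at most $R$. Its empirical mean therefore deviates from its expectation by at most $R/\sqrt n$ in mean square. McDiarmid's inequality and \eqref{eq:tail} bound the norm of the second terms by $CKR\sqrt{\log(1/\delta)/n}$, with probability at least $1-\delta/2$. Adding the two bounds completes the proof.\qed

\end{document}
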